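\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\V{\mathbb{V}}
\def\Prob{\mathbb{P}}\def\Erw{\mathbb{E}}
\def\cS{\mathcal{S}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\eps{\varepsilon}\def\1{\mathbf{1}}\def\om{\omega}
\def\RA{\Rightarrow}\def\inP{\xrightarrow{\Prob}}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Stability of multivariate perpetuities\\ in a general Markovian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
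\maketitle

\begin{abstract}
We study iterations of random affine maps $\Psi_n(x)=A_nx+B_n$ of $\R^d$ modulated by a stationary ergodic Markov chain $(M_n)$ on an arbitrary standard Borel space. This covers all stationary ergodic coefficients. No moment, invertibility or irreducibility condition is imposed. We show that: (1) the perpetuity converges a.s.\ iff its terms tend to zero, and then at an exponential rate; (2) in a mixing environment, either $\Psi_1\circ\dots\circ\Psi_n(c(M_n))$ converges a.s.\ for some function $c$, or $|\Psi_1\circ\dots\circ\Psi_n(Z_0)|\to\infty$ in probability for every initial value $Z_0$, and this dichotomy fails if the environment is only ergodic; (3) tightness and stable convergence in law are characterized by a splitting into a contracting and an isometric part. Alsmeyer and Buckmann obtained such results for $d=1$ and countable chains. For Harris chains we give a series test for a.s.\ convergence, and for iid matrices we solve a problem posed by Erhardsson.
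\end{abstract}

\noindent\textbf{AMS subject classifications:} 60H25 (60J05, 60G10, 37H15)

\noindent\textbf{Keywords:} random affine map, Markov modulation, perpetuity, products of random matrices, stochastic fixed-point equation, mixing, tightness

\section{Introduction}

Consider random affine maps
$$\Psi_n(x)=A_nx+B_n,\qquad x\in\R^d,$$
with real $d\times d$ matrices $A_n$ and vectors $B_n\in\R^d$. They are modulated by a stationary Markov chain $(M_n)_{n\in\Z}$ on a standard Borel space $\cS$. That is, given the chain, the pairs $(A_n,B_n)$ are independent, and the conditional law of $(A_n,B_n)$ is a fixed kernel evaluated at $(M_{n-1},M_n)$. Our only standing assumption is that the chain is ergodic in the sense of ergodic theory. Every stationary ergodic sequence $(A_n,B_n)$ arises in this way: take $M_n=(A_k,B_k)_{k\le n}$.

Put $\Pi_0=I$ and $\Pi_n=A_1\cdots A_n$. We are interested in the backward iterations
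$$\Psi_{1:n}(Z_0):=\Psi_1\circ\dots\circ\Psi_n(Z_0)=\Pi_nZ_0+\sum_{k=1}^n\Pi_{k-1}B_k,$$
in the perpetuity $\sum_{k\ge1}\Pi_{k-1}B_k$, and in the stochastic fixed-point equation
\begin{equation}\label{SFPE}
\nu_{M_0}=\Erw(\Psi_1\nu_{M_1}\mid M_0)\quad\text{a.s.}
\end{equation}
Here the unknown is a probability kernel $(\nu_x)_{x\in\cS}$ from $\cS$ to $\R^d$, and $\Psi\mu$ denotes the image of $\mu$ under $\Psi$.

\subsubsection*{The iid-case}

For $d=1$, stability was settled by Vervaat \cite{Ver} and by Goldie and Maller \cite{GM}. For $d\ge2$, Bougerol and Picard \cite{BP} showed that, if no proper affine subspace is invariant, a solution to \eqref{SFPE} forces $\Pi_n\to0$ and the convergence of the perpetuity. Erhardsson \cite{Erh} extended most of the Goldie--Maller equivalences under the hypothesis $\Pi_n\to0$ a.s. He asked whether his test \eqref{Erh} below implies convergence without this hypothesis. Tight products of iid matrices were described by Bougerol \cite{Bou}. Recent work on the critical case, such as \cite{ABP}, assumes moments and strong irreducibility.

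\subsubsection*{Dependent coefficients}

For stationary ergodic coefficients, Brandt \cite{Bra} gave a sufficient condition involving logarithmic moments. Necessary and sufficient conditions are due to Alsmeyer and Buckmann; see also \cite{ABe} for later developments. Their Theorems 3.1 and 3.4 contain the following.

\begin{Theorem}[\cite{AB}]\label{thm:AB}
Let $d=1$, $\Prob(A_1=0)=0$ and $\Prob(B_1=0)<1$, and let the chain be countable, irreducible, aperiodic and positive recurrent.
\begin{description}
\item[(i)] The perpetuity converges a.s.\ iff its terms tend to $0$ a.s.\ iff it converges absolutely a.s. This is decided by a test on the return cycles of the chain.
\item[(ii)] Suppose that the iid perpetuity embedded at the return times does not converge a.s., and that no function $c$ satisfies
\begin{equation}\label{deg}
A_1c(M_1)+B_1=c(M_0)\quad\text{a.s.}
\end{equation}
Then $|\Psi_{1:n}(Z_0)|\inP\infty$ for every \emph{admissible} $Z_0$, meaning that $Z_0$ is conditionally independent of $(M_n,A_n,B_n)_{n\ge1}$ given $M_0$.
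\end{description}
\end{Theorem}

They also list all cases of convergence in law. Their proofs rest on return times and on the fluctuation theory of the real walk $\log|\Pi_n|$, and neither tool is available in our setting.

We extend these results to every dimension and to general environments. We also drop the conditions on $A_1$ and $B_1$ and, in (ii), the admissibility of $Z_0$. The hardest point is to obtain divergence along the whole sequence, rather than in the Ces\`aro sense. For $A_n=I$, this is related to the coboundary theorems of Schmidt \cite{Sch}, Bradley \cite{Brd}, and Aaronson and Weiss \cite{AW}. For general matrices, we do not know of an earlier result of this generality even in the iid-case.

Section \ref{sec:prel} contains preliminaries and Section \ref{sec:main} the main results. Section \ref{sec:sub} studies matrix products that stay bounded along a subsequence. The main results are proved in Sections \ref{sec:pf1}--\ref{sec:pf3}, and two lemmata on independent environments are proved in the Appendix.

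\section{Preliminaries}\label{sec:prel}

\subsection{Stationarity and mixing}

We work on the canonical space $(\Omega,\Prob)$ of $(M_n,A_n,B_n)_{n\in\Z}$ with shift $T$, and put
$$\cF_n=\sigma(M_k,A_k,B_k:k\le n),\qquad \cG=\sigma(M_{k-1},A_k,B_k:k\ge1).$$
The environment is \emph{mixing} if $\Prob(E\cap T^{-n}E')\to\Prob(E)\Prob(E')$ for all events $E,E'$. Ergodicity and mixing both pass from the chain to $T$, because $T$ is a factor of the product of the chain with an iid sequence. Aperiodic positive Harris chains are mixing. If $T$ is mixing, the product of finitely many copies of $T$ with an ergodic transformation is ergodic.

A sequence of random elements is called \emph{stationary} if $X_n=X_0\circ T^n$. Identities between random objects hold a.s., and bases and other selections are chosen measurably. We shall often use that $X_0\le X_1$, for a real stationary sequence, forces $X_0$ to be constant.

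A \emph{cocycle} is a stationary sequence $(L_n)$ of square matrices, and we write $L_{m,n}=L_{m+1}\cdots L_n$. The \emph{affine cocycle} is
$$L_n=\begin{pmatrix}A_n&B_n\\0&1\end{pmatrix}.$$
It acts as $\Psi_n$ on $\R^d\times\{1\}$.

\subsection{Regeneration}\label{subsec:reg}

If $(M_n)$ is positive Harris recurrent, then so is $(M_n,A_n,B_n)$. On an enlarged space there are then finite random times $0\le\tau_0<\tau_1<\dots$ such that the cycles $(M_k,A_k,B_k)_{\tau_{n-1}<k\le\tau_n}$, $n\ge1$, form a stationary one-dependent sequence \cite[Section VII.3]{Asm}. For a countable chain, take the visits to a fixed state; in the iid-case, take $\tau_n=n$. Define
$$H_n=\conv\{\pm A_{\tau_0+1}\cdots A_{k-1}B_k:\ \tau_{n-1}<k\le\tau_n\},\qquad H_0=\{0\}.$$

\subsection{Invariant norms and invariant measures}

The next two lemmata are versions of standard constructions. The \emph{span} of a measure on a vector space is the smallest subspace that carries it.

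\begin{Lemma}\label{lem:norm}
Each probability measure $\mu$ on a finite-dimensional real vector space determines, measurably, a Euclidean norm $\|\cdot\|_\mu$ on its span $W$, such that $\|Lx\|_{L\mu}=\|x\|_\mu$ for every linear map $L$ that is injective on $W$.

If $(L_n)$ is a cocycle and $(\mu_n)$ are stationary random probability measures with $L_1\mu_1=\mu_0$, then their spans $W_n$ have constant dimension, and $L_1$ is an isometry of $W_1$ onto $W_0$ for these norms.
\end{Lemma}

\begin{proof}
On the dual of $W$, put $\psi(\theta)=\int(|\theta(x)|\wedge1)\,\mu(dx)$. This function is continuous, and $\alpha=\liminf_{\theta\to\infty}\psi(\theta)$ is positive by Fatou's lemma. Hence $\{\psi\le\alpha/2\}$ is a compact neighbourhood of $0$. Let $\|x\|_\mu^2$ be the Lebesgue average of $\theta(x)^2$ over this set. The construction commutes with linear isomorphisms. For the second part, $L_1W_1=W_0$ gives $\dim W_0\le\dim W_1$, so the dimension is constant and $L_1$ is injective on $W_1$.
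\end{proof}

\begin{Lemma}\label{lem:KB}
Let $(L_n)$ be a cocycle, $(\xi_n)$ stationary vectors and $Y_n=L_{0,n}\xi_n$. Let $I_k$ be intervals of positive integers with $|I_k|\to\infty$. There is a random subprobability measure $\mu_0$ such that, along a subsequence,
$$\frac1{|I_k|}\sum_{n\in I_k}\Erw[hf(Y_n)]\to\Erw[h\,\mu_0(f)]\qquad(h\in L^1,\ f\in C_0).$$
It is $\sigma(Y_n:n\ge0)$-measurable, has constant total mass, and satisfies $\mu_0=L_1\mu_1$.
\end{Lemma}

\begin{proof}
Existence and measurability follow from weak$^*$ compactness in the dual of $L^1(\Omega;C_0)$. We have $Y_n=L_1(Y_{n-1}\circ T)$. For $f\ge0$ and a cutoff $0\le\chi\le1$ in $C_0$, this gives $\mu_0(f)\ge\mu_1(\chi\cdot f\circ L_1)$. Thus $\mu_0\ge L_1\mu_1$. The total mass is therefore constant, and equality follows.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Almost sure convergence}

Let $C_l=\conv\{\pm\Pi_{k-1}B_k:1\le k\le l\}$.

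\begin{Theorem}\label{thm:as}
The following conditions are equivalent:
\begin{description}
\item[(a)] $\sum_{n\ge1}\Pi_{n-1}B_n$ converges a.s.
\item[(b)] $\Pi_{n-1}B_n\to0$ a.s.
\item[(c)] $\Prob(\Pi_{n-1}B_n\in\frac12C_l\text{ for all }n>l)>0$ for some $l\ge1$.
\item[(d)] $e^{\gamma n}\Pi_{n-1}B_n\to0$ a.s.\ for some constant $\gamma>0$.
\item[(e)] $\sum_{n\ge1}|\Pi_{n-1}B_n|<\infty$ a.s.
\end{description}
For a positive Harris chain, they are also equivalent to
\begin{description}
\item[(f)] $\sum_{n\ge1}\Prob\big(H_n\not\subset\frac12\conv(H_0\cup\dots\cup H_{n-1})\big)<\infty$.
\end{description}
\end{Theorem}

\begin{Rem}
Condition (f) involves only the law of the cycles, and takes the place of the integral tests in \cite{GM,AB}. For $d=1$ and nonvanishing coefficients, ``(b)$\RA$(d)'' is an instance of Kesten's theorem \cite{Kes} that stationary sums tending to infinity do so at least linearly.

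If the terms are a.s.\ bounded but (b) fails, then $q_0(\eta)=\limsup_n|\eta\Pi_{n-1}B_n|$ is a nonzero seminorm on row vectors with $q_0(\eta)=q_1(\eta A_1)$. For $d=1$, this is the null-homologous case excluded in \cite[Theorem 3.1(c)]{AB}.
\end{Rem}

The next result answers the question in \cite[Remark 3.1]{Erh} affirmatively.

\begin{Cor}\label{cor:Erh}
For iid $(A_n,B_n)$, conditions (a)--(f) are equivalent to
\begin{equation}\label{Erh}
\sum_{n\ge2}\Prob\Big(\min_{1\le k<n}|A_k\cdots A_{n-1}B_n|>x\Big)<\infty\quad\text{for all }x>0.
\end{equation}
\end{Cor}

\subsection{The fixed-point property and divergence}

For a measurable $c:\cS\to\R^d$, put $B_n^c=A_nc(M_n)+B_n-c(M_{n-1})$. Then
\begin{equation}\label{cob}
\Psi_{1:n}(c(M_n))=c(M_0)+\sum_{k=1}^n\Pi_{k-1}B_k^c .
\end{equation}

\begin{Theorem}\label{thm:dich}
The following conditions are equivalent:
\begin{description}
\item[(a)] Equation \eqref{SFPE} has a solution.
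\item[(b)] There are stationary vectors $R_n$, with $R_0$ being $\cG$-measurable, such that $R_0=\Psi_1(R_1)$.
\item[(c)] For some $c$, the coefficients $(A_n,B_n^c)$ satisfy the conditions of Theorem \ref{thm:as}.
\end{description}
Suppose that these conditions fail, and let $\xi:\cS\to\R^d$ be measurable. Then
\begin{equation}\label{ces}
\frac1n\sum_{k=1}^n\Prob(|\Psi_{1:k}(\xi(M_k))|\le K)\to0\quad\text{for all }K.
\end{equation}
If moreover the environment is mixing, then
$$|\Psi_{1:n}(\xi(M_n))|\inP\infty\qquad\text{and}\qquad|\Psi_{1:n}(Z_0)|\inP\infty$$
for every random vector $Z_0$, however it depends on the environment.
\end{Theorem}

The degenerate case \eqref{deg} is the case $B_n^c=0$ of (c), so the two exceptions in Theorem \ref{thm:AB}(ii) merge into one. For iid coefficients the theorem says that either $\Psi_{1:n}(c)$ converges a.s.\ for some $c\in\R^d$, or $|\Psi_{1:n}(Z_0)|\inP\infty$ for all $Z_0$.

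Call the model \emph{irreducible} if every measurable family of nonempty affine subspaces $W(x)$ with $\Psi_1(W(M_1))\subset W(M_0)$ a.s.\ satisfies $W(M_0)=\R^d$ a.s. For $d=1$ and $A_1\ne0$ a.s., this means that \eqref{deg} has no solution.

\begin{Cor}\label{cor:irr}
In an irreducible model with mixing environment, exactly one of the following holds:
\begin{description}
\item[(i)] $\Pi_n\inP0$, and there is $R_0$ with $\Psi_{1:n}(Z_0)\inP R_0$ for every $Z_0$. The conditional law of $R_0$ given $M_0$ is the only solution to \eqref{SFPE}.
\item[(ii)] $|\Psi_{1:n}(Z_0)|\inP\infty$ for every $Z_0$.
\end{description}
If $\Prob(M_0=i)>0$ and $\tau_n$ are the visits to $i$, then (i) holds iff the coefficients of the iid maps $\Psi_{\tau_{n-1}+1}\circ\dots\circ\Psi_{\tau_n}$ satisfy \eqref{Erh}.
\end{Cor}

\begin{Exa}
Mixing cannot be replaced by ergodicity. Let $M_n=M_0+n\alpha$ mod $1$, with $M_0$ uniform and $\alpha$ irrational. Let $d=1$, $A_n=1$ and $B_n=\1_{[0,1/2)}(M_n)-\frac12$. By the Denjoy--Koksma inequality, $|\Psi_{1:q}(0)|\le2$ for every continued fraction denominator $q$ of $\alpha$. Yet Theorem \ref{thm:dich}(b) fails, for $e^{2\pi iR_0}$ would be an eigenfunction of the rotation with eigenvalue $-1$. See \cite{AW} for a related example with a mildly mixing environment.
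\end{Exa}

\subsection{Convergence in distribution}

Fix a measurable $\xi:\cS\to\R^d$ and put $X_n=\Psi_{1:n}(\xi(M_n))$. Recall that $X_n$ converges \emph{stably} if it converges in law under $\Prob(\cdot\mid E)$ for every event $E$ of positive probability.

\begin{Theorem}\label{thm:law}
The sequence $(X_n)$ is tight iff there are $(R_n)$ as in Theorem \ref{thm:dich}(b) and stationary subspaces $N_n,W_n$ such that
\begin{description}
\item[(a)] $N_0\cap W_0=\{0\}$ and $\xi(M_0)-R_0\in N_0\oplus W_0$;
\item[(b)] $A_1N_1\subset N_0$ and $\|\Pi_n|_{N_n}\|\inP0$;
\item[(c)] $A_1$ is an isometry of $W_1$ onto $W_0$ for some stationary Euclidean norms $\|\cdot\|_n$ on $W_n$.
\end{description}
In this case, with $w_n$ the $W_n$-component of $\xi(M_n)-R_n$,
\begin{equation}\label{rep}
X_n-R_0-\Pi_nw_n\inP0.
\end{equation}
In a mixing environment, $X_n$ converges stably iff it is tight and
\begin{description}
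\item[(d)] $\Erw\varphi_0(w_0)=0$ for every stationary, uniformly bounded sequence of continuous functions $\varphi_n:W_n\to\C$ such that $\varphi_0(A_1w)=\lambda\varphi_1(w)$ on $W_1$ for a constant $\lambda\ne1$ with $|\lambda|=1$.
\end{description}
\end{Theorem}

\begin{Rem}
An initial value $Z_0$ independent of the environment is covered by adjoining iid copies of $Z_0$ to the chain. Suppose that $\Prob(M_0=i)>0$. Under $\Prob_i=\Prob(\cdot\mid M_0=i)$, an admissible $Z_0$ is independent of $(M_n,A_n,B_n)_{n\ge1}$. Moreover, convergence in law under $\Prob_i$ is equivalent to stable convergence: given $\cF_m$, apply the Markov property at the first visit to $i$ after time $m$. Thus Theorem \ref{thm:law} includes the setting of \cite[Theorem 3.4]{AB}. For $d=1$, only $\lambda=-1$ and odd $\varphi_n$ can occur, so (d) is a symmetry condition, as in case (b.2) there.

Unlike Theorem \ref{thm:dich}, Theorem \ref{thm:law} does not treat initial values with arbitrary dependence on the environment. We also make no claim about a test such as Theorem \ref{thm:as}(f) beyond Harris chains.
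\end{Rem}

\section{Products that are bounded along a subsequence}\label{sec:sub}

In this section $T$ is mixing and $(L_n)$ is a cocycle of $D\times D$ matrices. We say that a sequence \emph{diverges} if its norm tends to $\infty$ in probability.

\begin{Prop}\label{prop:start}
Let $\zeta_0$ be a random vector. If $L_{0,n}\zeta_0$ does not diverge, then there is a subspace $F$ with $\Prob(\zeta_0\in F)>0$ such that $L_{0,n}|_F$ does not diverge.
\end{Prop}

\begin{Prop}\label{prop:key}
Let $(\xi_n)$ be stationary vectors. If $Y_n=L_{0,n}\xi_n$ does not diverge, then there are $K,\delta>0$ and arbitrarily long intervals of integers $n$ on which $\Prob(|Y_n|\le K)\ge\delta$.
\end{Prop}

For the second result, we pass to a limit of $L_{0,n}$ along the subsequence. This limit intertwines two independent copies of the cocycle. Its second moment is therefore governed by a single deterministic matrix $g$, and powers of a matrix that are bounded along a subsequence are bounded.

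\subsection{Reduction to invertible matrices}

Put $I_0=\bigcap_n\operatorname{im}L_{0,n}$ and $I_0'=\bigcup_n\ker L_{-n,0}$. The images stabilize, so $L_1I_1=I_0$. Hence $\dim I_0$ is a constant $r$, and $L_1$ is injective on $I_1$. Since $L_{-n,0}$ and $L_{0,n}$ have the same law, $\dim I_0'=D-r$. Thus $\R^D=I_0\oplus I_0'$, and
$$\Prob(L_{0,n}I_n'=\{0\})=\Prob(L_{-n,0}I_0'=\{0\})\to1.$$
Using orthonormal bases of the $I_n$, we obtain a cocycle $\tilde L_n\in GL_r(\R)$ and stationary $r\times D$ matrices $\Gamma_n$ such that
$$\Prob\big(|L_{0,n}x|=|\tilde L_{0,n}\Gamma_nx|\text{ for all }x\big)\to1.$$
Both propositions are trivial if $r=0$. We drop the tilde and assume from now on that $L_n\in GL_r(\R)$, with $L_{0,j}=L_{j,0}^{-1}$ for $j<0$.

It remains to study $L_{0,n}\Gamma_n\zeta_0$ for stationary matrices $\Gamma_n$ and stationary vectors $\zeta_n$. Proposition \ref{prop:key} is the case where $\Gamma_n$ is a single column, again written $\xi_n$, and $\zeta_n=1$.

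\subsection{A limit measure}

By assumption, $\inf_k\Prob(|L_{0,n_k}\Gamma_{n_k}\zeta_0|\le K_0)>0$ for some $K_0$ and $n_k\to\infty$. For $j\in\Z$, put
$$x_j(\om,\om')=L_{0,j}(\om')\Gamma_j(\om')\zeta_j(\om).$$
Let $\Lambda_n$ be the law of
$$(\om,\om',y)=\Big(\om,\ T^n\om,\ \big(L_{0,n}(\om)\,x_j(\om,T^n\om)\big)_{j\in\Z}\Big)$$
on $\Omega\times\Omega\times(\R^r\cup\{\infty\})^\Z$, whose last factor is compact.

Both $\Omega$-marginals of $\Lambda_n$ equal $\Prob$. By Prokhorov's and Lusin's theorems, we may thus pass to a subsequence along which $\Lambda_{n_k}$ converges to a probability measure $\Lambda$ in the following sense: \emph{$(f(\om),f'(\om'),y)$ converges in law for all Borel maps $f,f'$ from $\Omega$ to Polish spaces.} The portmanteau theorem is applied below to such triples.

By mixing, $\om$ and $\om'$ are independent under $\Lambda$. Also $\Lambda(y_0\ne\infty)>0$. Every $\Lambda_n$, and hence $\Lambda$, is invariant under the invertible map
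$$S(\om,\om',y)=\big(T\om,\ T\om',\ (L_1(\om)^{-1}y_{j+1})_{j\in\Z}\big).$$

Let $V=\spn\{x_j:y_j\ne\infty\}$. Since $x_{j+1}(\om,\om')=L_1(\om')x_j(T\om,T\om')$, we have
$$V=L_1(\om')(V\circ S).$$
Given $(\om,\om')$, the space $V$ has only countably many possible values, because it is spanned by finitely many $x_j$. Let $\beta$ be the conditional probability, given $(\om,\om')$, of the value that $V$ actually takes. Then $\beta$ is $S$-invariant and positive $\Lambda$-a.s. Fix $\eps>0$ with
$$\Lambda(\beta\ge\eps,\ y_0\ne\infty)>0.$$
The values of conditional probability at least $\eps$ form a finite set, which is equivariant under $L_1(\om')$. By Lemma \ref{lem:P}, this set depends on $\om'$ only, and its cardinality is constant. Enumerate it as $V^1(\om'),\dots,V^s(\om')$. Then
\begin{equation}\label{atoms}
\Lambda(V=V^i(\om')\mid\om,\om')\ge\eps\qquad(1\le i\le s).
\end{equation}

\subsection{Proof of Proposition \ref{prop:start}}

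There is a random subspace $F_0\ni\zeta_0$ with countably many values such that
$$\Prob(F_0=F,\ \zeta_0\in F')=0\quad\text{whenever }F'\subsetneq F.$$
To construct it, go through $l=0,\dots,D$ and remove from the law of $\zeta_0$ the countably many $l$-dimensional subspaces that still have positive mass.

As $\om$ and $\om'$ are independent, $\Lambda$-a.s.\ the relation $x_j\in V^i(\om')$ implies $L_{0,j}(\om')\Gamma_j(\om')F_j(\om)\subset V^i(\om')$. Hence there are $i$, a finite set $J\ni0$, fixed subspaces $F^j$ and a constant $K$ such that, with positive $\Lambda$-probability:
\begin{itemize}
\item $F_j(\om)=F^j$ and $L_{0,j}(\om')\Gamma_j(\om')F^j\subset V^i(\om')$ for all $j\in J$;
\item $|y_j|<K$ for all $j\in J$, and $\sum_{j\in J}\langle x_j,e\rangle^2>K^{-2}$ for all unit vectors $e\in V^i(\om')$.
\end{itemize}
The first condition is a product event in $(\om,\om')$. The second is an open condition on $y$ and on finitely many Borel functions of $\om$ or of $\om'$. So their intersection has $\Lambda_{n_k}$-probability bounded away from $0$ for large $k$.

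On this event, the $x_j$, $j\in J$, lie in $V^i(T^{n_k}\om)$. Every unit vector of that space is a combination of them with coefficients bounded by $K$. Therefore $L_{0,n_k}$ has norm at most $|J|K^2$ on $V^i(T^{n_k}\om)\supset\Gamma_{n_k}F^0$. As $(\Gamma_n)$ is tight, $F=F^0$ has the required properties.\qed

\subsection{Proof of Proposition \ref{prop:key}}

Now $x_j=L_{0,j}(\om')\xi_j(\om')$ depends on $\om'$ only, and $y_j=Y_{n+j}$ under $\Lambda_n$.

\medskip\noindent\textsc{Step 1.} \emph{The limit is a linear map.}
Let $J$ be finite. On the set of $\om'$ where $x_l\in\spn\{x_j:j\in J\}$, write $x_l=\sum_Ja_j(\om')x_j$. On this set, $y_l=\sum_Ja_jy_j$ under every $\Lambda_n$. The condition
$$y_j=\infty\text{ for some }j\in J,\quad\text{or}\quad y_l=\sum\nolimits_Ja_jy_j$$
is closed in $(a,y)$, so it persists under $\Lambda$. Consequently, $\Lambda$-a.s., $y_l\ne\infty$ iff $x_l\in V$, and there is a linear map $G:V\to\R^r$ with $Gx_l=y_l$ for all such $l$. By the definition of $S$,
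$$GL_1(\om')=L_1(\om)(G\circ S)\quad\text{on }V\circ S.$$

\medskip\noindent\textsc{Step 2.} \emph{Second moments.}
The external orthogonal sum $\bigoplus_iV^i(\om')$ has constant dimension, and we identify it isometrically with a fixed Euclidean space. On it, $L_1(\om')$ induces an invertible cocycle $\hat L_1(\om')$, which permutes the summands. If $\beta\ge\eps$, let $\hat G$ equal $G$ on the summand $V$ and $0$ on the others. Otherwise let $\hat G=0$. Then
\begin{equation}\label{inter}
\hat G\hat L_1(\om')=L_1(\om)(\hat G\circ S).
\end{equation}
Let $\kappa$ be the conditional law of $\hat G$ given $(\om,\om')$. By \eqref{inter} and Lemma \ref{lem:norm}, $\|\hat G\|_\kappa$ is $S$-invariant. Choose $b$ so large that the invariant event $E=\{\beta\ge\eps,\ \|\hat G\|_\kappa\le b\}$ satisfies
$$3\delta:=\Lambda(E,\ y_0\ne\infty)>0.$$
On $E$, the map $\hat G$ is bounded by a function of $(\om,\om')$. So we can define a linear map on symmetric matrices by
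$$Q(\om,\om')\Sigma=\Erw_\Lambda\big(\1_E\,\hat G\Sigma\hat G^\top\mid\om,\om'\big).$$
Write $L^{(2)}\Sigma=L\Sigma L^\top$. By \eqref{inter},
$$L_1^{(2)}(\om)\,Q(T\om,T\om')=Q(\om,\om')\,\hat L_1^{(2)}(\om').$$
Lemma \ref{lem:F} now provides a finite-dimensional space $\cH$, a fixed $g\in GL(\cH)$ and a factorization $Q(\om,\om')=u(\om)v(\om')$ with
\begin{equation}\label{uv}
L_{0,n}^{(2)}(\om)\,u(T^n\om)=u(\om)\,g^n,\qquad g^nv(T^n\om)=v(\om)\,\hat L_{0,n}^{(2)}(\om).
\end{equation}

\medskip\noindent\textsc{Step 3.} \emph{The powers $g^n$, $n\ge0$, are bounded.}
The value $v(\om')\Sigma=Q(\cdot,\om')\Sigma$ depends only on the diagonal blocks of $\Sigma$. Consider the finitely many vector fields $e(\om')$ obtained by projecting a sum of two (possibly equal) standard basis vectors orthogonally onto one of the $V^i(\om')$. The matrices $ee^\top$ span the diagonal blocks. By the minimality of $\cH$ in Lemma \ref{lem:F}, the supports of the laws of the vectors $h(\om')=v(\om')(ee^\top)$ together span $\cH$.

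Fix such a field $e$, with values in $V^i$, and an open set $O$ meeting the support of the corresponding $h$. By \eqref{atoms}, $\Lambda(h(\om')\in O,\ V=V^i(\om'))>0$. Hence there are a finite set $J$, a constant $K$ and a Borel set $\Omega'\subset\{h\in O\}$ with two properties:
\begin{itemize}
\item on $\Omega'$, the vector $e$ is a combination of the $x_j$, $j\in J$, with coefficients bounded by $K$;
\item $\Lambda(\om'\in\Omega',\ |y_j|<K\text{ for all }j\in J)>0$.
\end{itemize}
By the portmanteau theorem, there is $K'$ such that, for all large $k$ and with probability bounded away from $0$,
$$h(T^{n_k}\om)\in O,\qquad|L_{0,n_k}(\om)\,e(T^{n_k}\om)|\le K',\qquad\|v(\om)\|\le K'.$$
For such $\om$, \eqref{uv} gives $|g^{n_k}h(T^{n_k}\om)|\le K'^3$. Thus $O$ contains points $h_k$ for which $g^{n_k}h_k$ is bounded.

Apply this to small neighbourhoods of the members of a basis of $\cH$ taken from the supports. It follows that $\sup_k\|g^{n_k}\|<\infty$. So all eigenvalues of $g$ have modulus at most $1$, and those of modulus $1$ are semisimple. This proves the claim.

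\medskip\noindent\textsc{Step 4.} \emph{Conclusion.}
Put
$$q_j(\om,\om')=\Erw_\Lambda\big(\1_{E\cap\{y_j\ne\infty\}}\,y_jy_j^\top\mid\om,\om'\big).$$
Let $\Sigma(\om')$ be block diagonal, with $i$th block $x_0x_0^\top$ if $x_0\in V^i(\om')$ and $0$ otherwise. By Step 1, $q_0=Q\Sigma=u(\om)h^*(\om')$, where $h^*(\om')=v(\om')\Sigma(\om')$. Since $y_j=L_{0,j}(\om)(y_0\circ S^j)$, \eqref{uv} yields
$$q_j(\om,\om')=u(\om)\,g^j\,h^*(T^j\om').$$
By Step 3, $(q_j)_{j\ge0}$ is tight. The conditional Markov inequality therefore gives $K$ such that
$$\Lambda(E,\ K\le|y_j|<\infty)\le\Erw_\Lambda\big(1\wedge K^{-2}\operatorname{tr}q_j\big)\le\delta\quad\text{for all }j\ge0.$$
By invariance, $\Lambda(E,\ y_j\ne\infty)=3\delta$. Hence
$$\liminf_{k\to\infty}\Prob(|Y_{n_k+j}|<K)\ge\Lambda(|y_j|<K)\ge2\delta\quad\text{for every }j\ge0.$$
For any $l$ and all large $k$, the interval $[n_k,n_k+l]$ thus has the required property.\qed

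\section{Proof of Theorem \ref{thm:as}}\label{sec:pf1}

The implications ``(d)$\RA$(e)$\RA$(a)$\RA$(b)'' are clear. Let $E^l$ be the event in (c).

``(b)$\RA$(c)'' The spans of the $C_l$ stabilize, and $C_l$ is a neighbourhood of $0$ in its span. Hence a.s.\ $E^l$ occurs for all large $l$.

``(c)$\RA$(d)'' For row vectors $\eta$, put
$$p_m(\eta)=\sup_{k>m}|\eta A_{m+1}\cdots A_{k-1}B_k|.$$
Then $p_0(\eta)=|\eta B_1|\vee p_1(\eta A_1)$. So $p_0$ is finite everywhere whenever $p_1$ is, and this event has probability $0$ or $1$. It contains $E^l$, so the probability is $1$. Moreover,
\begin{align*}
p_n(\eta A_{m+1}\cdots A_n)&\le p_m(\eta)&&\text{for }m\le n,\\
p_{m+l}(\eta A_{m+1}\cdots A_{m+l})&\le\tfrac12p_m(\eta)&&\text{on }T^{-m}E^l.
\end{align*}
Let $\rho=\Prob(E^l)/(2l)$. By the ergodic theorem, for large $n$ the interval $(0,n]$ contains at least $\rho n$ disjoint intervals $(m,m+l]$ for which $T^{-m}E^l$ occurs. Thus
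$$|\eta\Pi_nB_{n+1}|\le p_n(\eta\Pi_n)\le2^{-\rho n}p_0(\eta),$$
which gives (d).

Now let the chain be positive Harris, and let $E_n$ be the $n$th event in (f).

``(f)$\RA$(c)'' By the Borel--Cantelli lemma, there is a random $n_0\ge1$ such that no $E_n$ with $n>n_0$ occurs. By induction, $H_n\subset\frac12\conv(H_1\cup\dots\cup H_{n_0})$ for all $n>n_0$. Choose $m,l$ with $\Prob(\tau_0=m,\ \tau_{n_0}=m+l)>0$. Then $\Prob(T^{-m}E^l)>0$.

``(b)$\RA$(f)'' Almost surely, (b) holds for all shifts of the sequence, in particular for the shift by $\tau_0$. As in ``(b)$\RA$(c)'', only finitely many $E_n$ occur.

We now argue as in \cite{Erh}. If $n>m+1$, then $E_n$ implies the event $E_{n-m-1}$ formed from the cycles $m+2,\dots,n$. The latter event is independent of $E_m$. Hence
$$\Prob(E_m\cap E_n)\le\Prob(E_m)\Prob(E_{n-m-1}).$$
With $s_n=\sum_{k\le n}\Prob(E_k)$, this gives $\sum_{j,k\le n}\Prob(E_j\cap E_k)\le3s_n+2s_n^2$. If $s_n\to\infty$, the Kochen--Stone lemma \cite{KS} yields
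$$\Prob(E_n\text{ i.o.})\ge\limsup_n\frac{s_n^2}{3s_n+2s_n^2}=\frac12,$$
a contradiction.\qed

\begin{proof}[Proof of Corollary \ref{cor:Erh}]
That (b) implies \eqref{Erh}, with no assumption on $\Pi_n$, is shown in \cite[Theorem 2.1 and Remark 2.1]{Erh}. Conversely, assume \eqref{Erh}. Then $U_n=\min_{k<n}|A_k\cdots A_{n-1}B_n|\to0$ a.s.

Let $V_j$ be the smallest subspace that a.s.\ contains $\Pi_iB_{i+1}$ for all $i\le j$. By independence, $V_{j+1}$ is the smallest subspace that a.s.\ contains $B_1$ and $A_1V_j$. So $V_{d-1}$ contains $B_1$ and is invariant under $A_1$, a.s. Restricting to it, we may assume $V_{d-1}=\R^d$. By compactness, there is then $\delta\in(0,1)$ with
\begin{equation}\label{unif}
\Prob\Big(\max_{j<d}|\eta\Pi_jB_{j+1}|>\delta,\ \max_{j\le d}\|\Pi_j\|<1/\delta\Big)>\delta\quad\text{for all unit row vectors }\eta.
\end{equation}
Put $m_n=\max_{0\le k\le n}\|\Pi_k\|\ge1$, and note that
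\begin{equation}\label{dom}
|\Pi_{n-1}B_n|\le m_{n-1}U_n .
\end{equation}
By \eqref{unif}, the event
$$G_n=\Big\{\max_{j<d}|\Pi_{n+j}B_{n+j+1}|\ge\delta\|\Pi_n\|,\ m_{n+d}\le m_n/\delta\Big\}\in\cF_{n+d}$$
satisfies $\Prob(G_n\mid\cF_n)\ge\delta$.

If $\Pi_n\not\to0$, then $\|\Pi_n\|\ge am_n$ infinitely often for some rational $a>0$. Apply L\'evy's conditional Borel--Cantelli lemma along the residue classes modulo $d$. It shows that, a.s.\ on this event, $G_n$ occurs for infinitely many of these $n$. By \eqref{dom}, then $U_t\ge a\delta^2$ infinitely often, which has probability $0$. Thus $\Pi_n\to0$ a.s. Hence $(m_n)$ is bounded, and \eqref{dom} gives (b).
\end{proof}

\section{Proof of Theorem \ref{thm:dich}}\label{sec:pf2}

We first note the following fact.
\begin{quote}
$(*)$ If $\mu_0$ is a $\cG$-measurable random probability measure on $\R^d$ with $\mu_0=\Psi_1\mu_1$, then (b) holds.
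\end{quote}
Indeed, regard $\mu_0$ as a measure on $\R^d\times\{1\}$ and apply Lemma \ref{lem:norm} to the affine cocycle. Let $(R_0,1)$ be the unique point of $W_0\cap(\R^d\times\{1\})$ of smallest $\mu_0$-norm. Since $L_1:W_1\to W_0$ is an isometry preserving the last coordinate, $R_0=\Psi_1(R_1)$.

``(a)$\RA$(b)'' We use the martingale of Furstenberg \cite{Fur}, as in \cite{BP}. By \eqref{SFPE}, $\Psi_{1:n}\nu_{M_n}$ is a measure-valued $(\cF_n)$-martingale. It converges a.s.\ vaguely to a $\cG$-measurable $\mu_0$ with $\Erw\mu_0=\Erw\nu_{M_0}$. So $\mu_0$ is a probability measure and the convergence is weak. Hence $\mu_0=\Psi_1\mu_1$, and $(*)$ applies.

``(b)$\RA$(a),(c)'' Let $\nu_x=\Prob(R_0\in\cdot\mid M_0=x)$. The Markov property and martingale convergence give
\begin{equation}\label{mart}
\Psi_{1:n}\nu_{M_n}=\Prob(R_0\in\cdot\mid\cF_n)\to\delta_{R_0}\quad\text{weakly, a.s.}
\end{equation}
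The identity for $n=1$ implies \eqref{SFPE}.

By Rado's centerpoint theorem \cite{Rad}, there is a point $c(x)$ such that every closed half-space containing it has $\nu_x$-measure at least $1/(d+1)$. These points form a compact convex set, and we take the one closest to the origin. The defining property is preserved by affine maps, singular or not. So $\Psi_{1:n}(c(M_n))$ has it with respect to $\Psi_{1:n}\nu_{M_n}$. A point at distance more than $\eps$ from $R_0$ lies in a closed half-space that misses the $\eps$-ball around $R_0$. Hence \eqref{mart} forces $\Psi_{1:n}(c(M_n))\to R_0$ a.s. By \eqref{cob}, this gives (c).

``(c)$\RA$(b)'' Take $R_0=\lim_n\Psi_{1:n}(c(M_n))$.

Now suppose that (b) fails. Apply Lemma \ref{lem:KB} to the affine cocycle and $\xi_n=(\xi(M_n),1)$. Every limit $\mu_0$ must vanish, for otherwise $(*)$ would apply to its normalization. Therefore
\begin{equation}\label{banach}
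\frac1{|I_k|}\sum_{n\in I_k}\Prob(|\Psi_{1:n}(\xi(M_n))|\le K)\to0
\end{equation}
for all $K$ and all intervals $I_k$ with $|I_k|\to\infty$. This contains \eqref{ces}. In a mixing environment, \eqref{banach} and Proposition \ref{prop:key} show that $\Psi_{1:n}(\xi(M_n))$ diverges. In particular, $\Psi_{1:n}(z)$ diverges for every $z\in\R^d$.

Finally, let $Z_0$ be arbitrary. Its joint law with the environment is unchanged if we realize it as a function of $\om$ and of one term of an independent iid uniform sequence. The enlarged system is still mixing. If $\Psi_{1:n}(Z_0)$ did not diverge, Proposition \ref{prop:start} with $\zeta_0=(Z_0,1)$ would provide a subspace $F$, containing some point $(z,1)$, on which the affine cocycle does not diverge. This contradicts the divergence of $\Psi_{1:n}(z)$.\qed

\begin{proof}[Proof of Corollary \ref{cor:irr}]
If Theorem \ref{thm:dich}(b) fails, we have (ii). Suppose it holds, and let $\nu$ be as in \eqref{mart}. By \eqref{SFPE}, the affine hulls $W(x)$ of the $\nu_x$ satisfy $\Psi_1(W(M_1))\subset W(M_0)$. So they equal $\R^d$, and
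$$a(x)=\min_{|\eta|=1}\iint(|\eta(z-z')|\wedge1)\,\nu_x(dz)\,\nu_x(dz')>0$$
for almost all $x$. By \eqref{mart},
$$(\|\Pi_n\|\wedge1)\,a(M_n)\le\iint(|\Pi_n(z-z')|\wedge1)\,\nu_{M_n}(dz)\,\nu_{M_n}(dz')\to0\quad\text{a.s.}$$
Thus $\Pi_n\inP0$, and $\Psi_{1:n}(Z_0)-R_0=\Pi_n(Z_0-R_n)\inP0$. For any solution $\nu'$ to \eqref{SFPE}, the martingale $\Psi_{1:n}\nu'_{M_n}$ then tends to $\delta_{R_0}$. Hence $\nu'_{M_0}=\nu_{M_0}$.

Along the visits to $i$, the same estimate gives $\Pi_{\tau_n}\to0$ a.s., whence $\Psi_{1:\tau_n}(0)\to R_0$ a.s. Conversely, if $\Psi_{1:\tau_n}(0)$ converges a.s., its limit satisfies Theorem \ref{thm:dich}(b). By the strong Markov property, this convergence is equivalent to that of the embedded iid perpetuity, to which Corollary \ref{cor:Erh} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:law}}\label{sec:pf3}

\subsection{Tightness}

The following lemma is a counterpart, for ergodic sequences, of the structure theory in \cite{Bou}.

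\begin{Lemma}\label{lem:split}
Let $(L_n)$ be a cocycle on $\R^D$ such that $(L_{0,n})_{n\ge0}$ is tight. Then $\R^D=N_0\oplus W_0$ for stationary subspaces which satisfy (b) and (c) of Theorem \ref{thm:law}, with $L_1$ and $L_{0,n}$ in place of $A_1$ and $\Pi_n$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:KB} to each standard basis vector, along a common sequence of intervals, and let $\mu_0$ be the average of the $D$ limits. By tightness, it is a probability measure. By Lemma \ref{lem:norm}, its span $W_0$ satisfies (c).

Let $P_0$ be the orthogonal projection onto $W_0^\perp$. Since $P_0$ vanishes $\mu_0$-a.e., $P_0L_{0,m}\inP0$ along a subsequence. For $m\le n$, we have $\|P_0L_{0,n}\|\le\|P_0L_{0,m}\|\,\|L_{m,n}\|$, and the family of all $L_{m,n}$ is tight. So $P_0L_{0,n}\inP0$ along the full sequence.

Apply the same argument to the products $L_{-n,0}^\top$, which form a cocycle over $T^{-1}$. It yields subspaces $W_n'$ with $L_1^\top W_0'=W_1'$ isometrically, such that $N_0=(W_0')^\perp$ satisfies $\|L_{-n,0}|_{N_0}\|\inP0$. This gives (b).

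If $x_n\in N_n\cap W_n$ is stationary, then $\|x_n\|_n=\|L_{0,n}x_n\|_0\inP0$, so $x_0=0$. Thus $N_0\cap W_0=\{0\}$, and $\dim W_0\le\dim W_0'$. By symmetry the two dimensions are equal, which completes the proof.
\end{proof}

For any $(R_n)$ as in Theorem \ref{thm:dich}(b), put $\zeta_n=\xi(M_n)-R_n$. Then
$$X_n-R_0=\Pi_n\zeta_n .$$
Hence (a)--(c) imply \eqref{rep}. They also imply tightness, because $\|\Pi_nw_n\|_0=\|w_n\|_n$.

Conversely, let $(X_n)$ be tight. Then \eqref{ces} fails, so $(R_n)$ exists and $(\Pi_n\zeta_n)$ is tight. Put $V_0=\spn\{\Pi_j\zeta_j:j\ge0\}$, so that $A_1V_1\subset V_0$. Let $L_n$ equal $A_n$ on $V_n$ and $0$ on $V_n^\perp$.

Given $\eps>0$, there are $l$ and $K$ such that, with probability at least $1-\eps$, every unit vector of $V_0$ is a combination of the $\Pi_j\zeta_j$, $j\le l$, with coefficients bounded by $K$. By stationarity, for each $n\ge1$,
$$\|L_{0,n}\|=\|\Pi_n|_{V_n}\|\le K\sum_{j\le l}|\Pi_{n+j}\zeta_{n+j}|$$
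with probability at least $1-\eps$. So $(L_{0,n})$ is tight, and Lemma \ref{lem:split} applies. We have $W_0=L_1W_1\subset V_0$, and hence $V_0=(N_0\cap V_0)\oplus W_0$. The spaces $N_n\cap V_n$ and $W_n$ satisfy (a)--(c).

\subsection{Stable convergence}

Assume (a)--(c) and mixing. We use the standard fact that stable convergence extends to bounded test functions which are measurable in $\om$ and continuous in the space variable. By \eqref{rep}, $X_n$ therefore converges stably iff $\Pi_nw_n$ does.

If it does, and $\varphi_n$ is as in (d), then $\Erw\varphi_0(\Pi_nw_n)=\lambda^n\,\Erw\varphi_0(w_0)$ converges. This forces $\Erw\varphi_0(w_0)=0$.

Conversely, assume (d). Identify each $W_n$ with $\R^r$ by stationary $\|\cdot\|_n$-orthonormal bases. Then $A_n$ becomes an orthogonal matrix $O_n$, and $w_n$ a vector in $\R^r$. The functions $e^{-|x|^2}p(x)$, with $p$ a polynomial, are dense in $C_0(\R^r)$. So it suffices to show, for each $k\ge0$, that $U^n\phi$ converges weakly in $L^2(\Omega;(\C^r)^{\otimes k})$, where
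$$Uf=O_1^{\otimes k}(f\circ T),\qquad\phi=e^{-|w_0|^2}w_0^{\otimes k}.$$

The operator $U$ is unitary. If $Uf=\lambda f$ with $\lambda\ne1$, then $|f|$ is constant, and $\varphi_0(x)=e^{-|x|^2}\langle x^{\otimes k},f\rangle$ is a function as in (d). Thus $\phi\perp f$. Hence $\phi$ is the sum of a $U$-invariant vector and a vector $\psi$ orthogonal to all eigenvectors of $U$.

It remains to show that $U^n\psi\to0$ weakly. This is a form of Rudolph's theorem \cite{Rud}, and we include a short proof. Let $\Theta$ be a limit point of $U^n$, as $n\to\infty$, in the weak operator topology. By mixing,
$$|\langle\Theta f,h\rangle|\le\lim_n\Erw\big(|f|\circ T^n\,|h|\big)=\Erw|f|\,\Erw|h|.$$
So $\Theta$ is an integral operator with bounded kernel, and is compact. Since $\Theta^*\Theta$ commutes with $U$, its eigenspaces for nonzero eigenvalues are finite-dimensional and $U$-invariant. They are therefore spanned by eigenvectors of $U$. Hence $\Theta\psi=0$.\qed

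\section{Appendix}

Throughout the Appendix, $T$ is mixing.

\begin{Lemma}\label{lem:P}
Let $T'$ be ergodic on a standard probability space $(\Omega',\Prob')$, and let $L':\Omega'\to GL(\V)$ be measurable, where $\dim\V<\infty$. Let $N(\om,\om')$ be a measurable subspace of $\V$, or a finite set of subspaces, such that
$$L'(\om')N(T\om,T'\om')=N(\om,\om')\qquad\Prob\otimes\Prob'\text{-a.s.}$$
Then $N$ is a.s.\ a function of $\om'$ alone.
\end{Lemma}

\begin{proof}
By ergodicity of $T\times T'$, the number of members of each dimension is constant. Consider the members of a given dimension $l\ge1$. The product of their Pl\"ucker vectors spans a line in a symmetric power of $\bigwedge^l\V$, and this line determines them by unique factorization. So we may assume that $N$ is a line.

Let $U(\om')$ be the smallest subspace containing $N(\om,\om')$ for a.e.\ $\om$. Its dimension $r$ is constant. Take independent $\om_1,\dots,\om_{r+2}$ and put $N_i=N(\om_i,\om')$. The event that $N_1,\dots,N_r$ span $U$ has positive probability. It is invariant under the ergodic map $T\times\dots\times T\times T'$, so it has probability $1$. By symmetry, any $r$ of the $N_i$ span $U$.

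Hence $U$ has a basis $e_i\in N_i$, $i\le r$, with $e_1+\dots+e_r\in N_{r+1}$, and this basis is unique up to a common factor. The homogeneous coordinates of $N_{r+2}$ in this basis are invariant, and thus constant. So $N(\om_{r+2},\om')$ is a.s.\ a function of $(\om_1,\dots,\om_{r+1},\om')$. By Fubini's theorem, it does not depend on $\om_{r+2}$.
\end{proof}

\begin{Lemma}\label{lem:F}
Let $(L_n)$ and $(L_n')$ be invertible cocycles on finite-dimensional spaces $\V$ and $\V'$. Let $Q(\om,\om'):\V'\to\V$ be measurable linear maps with
$$L_1(\om)Q(T\om,T\om')=Q(\om,\om')L_1'(\om')\qquad\Prob\otimes\Prob\text{-a.s.}$$
Then there is a smallest finite-dimensional space $\cH$ of (classes of) measurable functions $\Omega\to\V$ that contains $\cH(\om')=\{Q(\cdot,\om')x:x\in\V'\}$ for a.e.\ $\om'$. The formula $gf=L_1(f\circ T)$ defines $g\in GL(\cH)$. With $u(\om)f=f(\om)$ and $v(\om')x=Q(\cdot,\om')x$, we have
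$$Q(\om,\om')=u(\om)v(\om'),\qquad L_1(\om)u(T\om)=u(\om)g,\qquad gv(T\om')=v(\om')L_1'(\om').$$
\end{Lemma}

\begin{proof}
Take independent $\om_1',\dots,\om_m'$. The kernel of the map
$$(x_1,\dots,x_m)\mapsto\sum_iQ(\om,\om_i')x_i$$
is equivariant under $\bigoplus_iL_1'(\om_i')$. By Lemma \ref{lem:P}, it does not depend on $\om$. Therefore the dimension of $\cH(\om_1')+\dots+\cH(\om_m')$ equals the rank of this map at almost every $\om$. By ergodicity, this rank is a constant $d_m\le\dim\V$.

Choose $m$ with $d_{m+1}=d_m$. Then $\cH(\om_{m+1}')\subset\cH(\om_1')+\dots+\cH(\om_m')$ a.s. Fixing typical $\om_1',\dots,\om_m'$ gives a finite-dimensional space that contains almost all $\cH(\om')$. Let $\cH$ be such a space of least dimension. It is the smallest one, since the property is stable under finite intersections.

The bijection $f\mapsto L_1(f\circ T)$ sends $\cH(T\om')$ onto $\cH(\om')$, so it preserves $\cH$. The three identities follow from the definitions. Here $u$ is defined through representatives of a basis of $\cH$, and $v$ is measurable because an element of $\cH$ is determined by its values at finitely many typical points.
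\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AW} J.~Aaronson and B.~Weiss. Remarks on the tightness of cocycles. \emph{Colloq. Math.} 84/85 (2000), 363--376.
\bibitem{ABe} G.~Alsmeyer and A.~Behme. Tail behavior of Markov-modulated generalized Ornstein-Uhlenbeck processes. arXiv:2601.09314 (2026).
\bibitem{AB} G.~Alsmeyer and F.~Buckmann. Stability of perpetuities in Markovian environment. arXiv:1610.09965 (2016).
\bibitem{ABP} R.~Aoun, S.~Brofferio and M.~Peign\'e. Local contraction of stochastic affine recursions of $\R^d$. arXiv:2611.08806 (2026).
\bibitem{Asm} S.~Asmussen. \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.
\bibitem{Bou} P.~Bougerol. Tightness of products of random matrices and stability of linear stochastic systems. \emph{Ann. Probab.} 15 (1987), 40--74.
\bibitem{BP} P.~Bougerol and N.~Picard. Strict stationarity of generalized autoregressive processes. \emph{Ann. Probab.} 20 (1992), 1714--1730.
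\bibitem{Brd} R.~C.~Bradley. On the dissipation of partial sums from a stationary strongly mixing sequence. \emph{Stochastic Process. Appl.} 54 (1994), 281--290.
\bibitem{Bra} A.~Brandt. The stochastic equation $Y_{n+1}=A_nY_n+B_n$ with stationary coefficients. \emph{Adv. Appl. Probab.} 18 (1986), 211--220.
\bibitem{Erh} T.~Erhardsson. Conditions for convergence of random coefficient AR(1) processes and perpetuities in higher dimensions. \emph{Bernoulli} 20 (2014), 990--1005.
\bibitem{Fur} H.~Furstenberg. Noncommuting random products. \emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.
\bibitem{GM} C.~M.~Goldie and R.~A.~Maller. Stability of perpetuities. \emph{Ann. Probab.} 28 (2000), 1195--1218.
\bibitem{Kes} H.~Kesten. Sums of stationary sequences cannot grow slower than linearly. \emph{Proc. Amer. Math. Soc.} 49 (1975), 205--211.
\bibitem{KS} S.~Kochen and C.~Stone. A note on the Borel--Cantelli lemma. \emph{Illinois J. Math.} 8 (1964), 248--251.
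\bibitem{Rad} R.~Rado. A theorem on general measure. \emph{J. London Math. Soc.} 21 (1946), 291--300.
\bibitem{Rud} D.~J.~Rudolph. $k$-fold mixing lifts to weakly mixing isometric extensions. \emph{Ergodic Theory Dynam. Systems} 5 (1985), 445--447.
\bibitem{Sch} K.~Schmidt. \emph{Cocycles on Ergodic Transformation Groups}. Macmillan of India, 1977.
\bibitem{Ver} W.~Vervaat. On a stochastic difference equation and a representation of non-negative infinitely divisible random variables. \emph{Adv. Appl. Probab.} 11 (1979), 750--783.
\end{thebibliography}

\end{document}
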